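\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title[Christoffel formulas of minimal order]{CMV biorthogonal Laurent polynomials:\\ Christoffel formulas of minimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Christoffel formula writes the biorthogonal Laurent polynomials of a perturbed sesquilinear form as quotients of determinants built from the unperturbed polynomials, second kind functions and Christoffel--Darboux kernels. We find the least possible order of these determinants. The perturbation may multiply and divide both arguments by arbitrary matrix Laurent polynomials with nonzero determinant, and may add arbitrary masses. For every degree we give a quasideterminantal formula and prove that no formula of smaller order is valid for all forms, even one that uses polynomials and kernels of all degrees with coefficients rational in the norms. The minimal order is computed from the poles of the perturbation. For a coprime one-sided perturbation and large full block degrees it is the McMillan degree. For meromorphic multipliers it stays bounded exactly when they are rational. For univariate functionals on the unit circle and prepared Laurent polynomials, the minimal order is exactly one half of the order of the formulas of Ariznabarreta, Ma\~nas and Toledano.
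\end{abstract}

\maketitle

\section{Introduction}

When a measure is multiplied by a polynomial, the new orthogonal polynomials are quotients of two determinants whose size does not depend on the degree. This is Christoffel's formula \cite{christoffel}. Division by a polynomial and the addition of masses go back to Geronimus \cite{geronimus} and Uvarov \cite{uvarov}. On the unit circle, Godoy and Marcell\'an \cite{GM} gave a formula in terms of Christoffel--Darboux kernels, and rational weights were treated by Ismail and Ruedemann \cite{IR} and by Witte \cite{witte}. We call the size of the determinant in the denominator the \emph{order} of the formula.

Ariznabarreta, Ma\~nas and Toledano \cite{AMT} studied these transformations for general sesquilinear forms on Laurent polynomials in the CMV ordering \cite{CMV}. Their Theorems 1 and 2 multiply or divide one argument by a \emph{prepared} Laurent polynomial $L_nz^n+\dots+L_{-n}z^{-n}$, $L_nL_{-n}\neq0$. The resulting formulas have order $2n$, also on the unit circle. The sequel \cite{AMT2} multiplies one argument and divides the other. Huertas and Ma\~nas \cite{HM} considered diagonal matrix perturbations on the circle. For matrix and multiple orthogonality on the line see \cite{AAGMM,KV,MR}.

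The most general formulas known to us are due to Ma\~nas \cite{M26}. He allows independent rational matrix factors in the two arguments, all masses, and algebraic supports, Laurent ones included. He proves that existence is equivalent to the nonvanishing of a reduced determinant. He also calculates the orders of specified constructions and shows that they are bounded on curves.

The same perturbation can have formulas of quite different orders, because a determinant of polynomials can sometimes be traded for a smaller determinant of kernels. This is familiar in random matrix theory, see Baik, Deift and Strahov \cite{BDS} and Berg\`ere \cite{bergere}. Each of the constructions above thus gives an upper bound for the order that a perturbation really requires. We know of no earlier lower bound.

\subsection{Objectives, results, layout and open questions}

Our aim is to determine the minimal order. Definition~\ref{def:order} says which formulas compete. Their entries may be linear combinations of values and derivatives of polynomials, second kind functions and kernels of \emph{all} degrees, with coefficients that are rational functions of the norms. The results are as follows.
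\begin{enumerate}
\item For every perturbation and every degree $l\geq1$, the minimal order is the integer $\rho_l$ defined in \eqref{eq:rho}, and a quasideterminant attains it. This is the main result, Theorem~\ref{teo:main}.
\item For bilateral matrix perturbations and large $l$, Theorem~\ref{teo:value} computes $\rho_l$, with no condition on the extreme coefficients. In the scalar case let the factor in argument $a$ have a denominator with $q_a$ zeros in $\C^*$, and pole orders $n_a$ at $\infty$ and $m_a$ at $0$. Then
\[
\rho_l=q_1+q_2+\max(n_1,n_2)+\max(m_1,m_2)+\dist\big(\mathcal I,\{0,(-1)^l\}\big)
\]
for an explicit interval $\mathcal I$. In particular, the formulas of \cite{AMT,AMT2} for general bivariate functionals cannot be shortened.
\item Among meromorphic multipliers, only the rational ones have formulas of bounded order (Corollary~\ref{cor:rational}).
\item For univariate functionals on the unit circle the prepared formulas of \cite{AMT} can be shortened. The minimal order is exactly $n$ instead of $2n$ (Theorem~\ref{teo:circle}).
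\end{enumerate}

The new contributions are the lower bounds and the resulting exact values. The formulas that attain them, in Theorem~\ref{teo:formulas}, come from block elimination. Their four-kernel shape is that of \cite{bergere}, and the method and the existence criterion are in \cite{M26}. We claim no novelty for that step, and prove it because we need a version with a free reference degree and a known order. Restriction to a curve is a standard way of bounding degrees. The work here lies in finding curves of forms along which all the norms are constant and the kernels of all degrees vary as little as possible. On the circle these curves are the classical Aleksandrov families \cite{simon}.

The rest of this section fixes notation. In \S2 we describe the transformations and their Christoffel formulas, and in \S3 we find the minimal order, ending with the unit circle. The longer proofs are in the Appendix. Two problems on the circle remain open: the exact order when the pole orders at $0$ and $\infty$ differ by more than one, and the exact order for matrix functionals.

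\subsection{CMV biorthogonal Laurent polynomials}

Put $\Lambda=\C[z,z^{-1}]$. For $a\in\{1,2\}$ let $\Lambda_a$ be the space of rows of length $p_a$ over $\Lambda$. Its CMV basis $\chi_{a,0},\chi_{a,1},\dots$ lists the unit rows $e_1,\dots,e_{p_a}$, then their multiples by $z^{-1}$, by $z$, by $z^{-2}$, and so on. The first $k$ basis vectors span $\Lambda_a^{[k]}$. In the \emph{scalar case} $p_1=p_2=1$, which is that of \cite{AMT}, these are the monomials with exponent in
\[
I_k:=\{j\in\mathbb Z:-\lfloor k/2\rfloor\leq j<\lceil k/2\rceil\}.
\]
Second kind functions pair polynomials with other functions. We therefore fix complex vector spaces $\V_a\supseteq\Lambda_a$, and consider forms $u=\pr{\cdot,\cdot}_u$ on $\V_1\times\V_2$ that are linear in the first argument and antilinear in the second.

\begin{defi}
Let $G^{[k]}=[\pr{\chi_{1,i},\chi_{2,j}}_u]_{0\leq i,j<k}$ and $D_k=\det G^{[k]}$, with $D_0=1$. If $D_s\neq0$, the biorthogonal Laurent polynomials $\phi_{a,s}\in\chi_{a,s}+\Lambda_a^{[s]}$ and the norm $H_s$ are determined by
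\[
\pr{\phi_{1,s},\Lambda_2^{[s]}}_u=0,\qquad \pr{\Lambda_1^{[s]},\phi_{2,s}}_u=0,\qquad H_s=\pr{\phi_{1,s},\chi_{2,s}}_u=D_{s+1}/D_s .
\]
The form is quasidefinite if no $D_k$ vanishes. In that case $\pr{\phi_{1,s},\phi_{2,s'}}_u=H_s\delta_{s,s'}$.
\end{defi}

\begin{defi}
Let $u$ be quasidefinite and fix a \emph{reference degree} $k\geq0$. For $x\in\V_1$, $y\in\V_2$ and linear functionals $\lambda$ on $\V_1$ and $\mu$ on $\V_2$, put
\begin{align*}
\Pi_1x&=\sum_{s<k}\pr{x,\phi_{2,s}}_uH_s^{-1}\phi_{1,s}, & x^\circ&=x-\Pi_1x, & K_{1,\mu}&=\sum_{s<k}\overline{\mu(\phi_{2,s})}H_s^{-1}\phi_{1,s},\\
\Pi_2y&=\sum_{s<k}\overline{\pr{\phi_{1,s},y}_uH_s^{-1}}\,\phi_{2,s}, & y^\circ&=y-\Pi_2y, & K_{2,\lambda}&=\sum_{s<k}\overline{\lambda(\phi_{1,s})H_s^{-1}}\,\phi_{2,s}.
\end{align*}
\end{defi}

In the scalar case, if $\mu$ and $\lambda$ are the evaluations at $z_1$ and $z_2$, then $\lambda(K_{1,\mu})$ is the Christoffel--Darboux kernel $K^{[k]}(\bar z_1,z_2)$. If $x$ and $y$ are Cauchy kernels, then $\pr{x,\phi_{2,s}}_u$ and $\pr{\phi_{1,s},y}_u$ give the second kind functions, and $\Pi_1x$ and $\Pi_2y$ give the mixed kernels. Biorthogonality yields
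\begin{equation}\label{eq:proj}
\pr{x^\circ,\Lambda_2^{[k]}}_u=0,\qquad \pr{\Lambda_1^{[k]},y^\circ}_u=0,\qquad \pr{K_{1,\mu},y}_u=\overline{\mu(\Pi_2y)}.
\end{equation}
We write $\Theta_*\begin{bsmallmatrix}A&B\\C&D\end{bsmallmatrix}=D-CA^{-1}B$ for the last quasideterminant, and $t_+=\max(t,0)$. Zeros are always counted with multiplicity.

\section{Bilateral Geronimus--Uvarov transformations}

\begin{defi}\label{def:transf}
A \emph{transformation} is a pair of injective linear maps $T_a:\Lambda_a\to\V_a$. The perturbed form is $\pr{f,g}_{\tilde u}=\pr{T_1f,T_2g}_u$, and its objects carry a tilde. Given a degree $l$, put $E_a=T_a\Lambda_a^{[l]}$ and define the \emph{defects}
\[
d_a(l,k)=\dim\big(E_a+\Lambda_a^{[k]}\big)-k=l-\dim\big(E_a\cap\Lambda_a^{[k]}\big).
\]
Finally, put
\begin{equation}\label{eq:rho}
\rho(l,k)=d_1(l,k)+d_2(l,k)+k-l,\qquad \rho_l=\min_{k\geq0}\rho(l,k).
\end{equation}
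\end{defi}

These integers do not depend on $u$. We have $\rho(l,0)=l$, and $d_a\geq(l-k)_+$ gives
\begin{equation}\label{eq:easy}
\rho(l,k)\geq\max\big(d_1(l,k),\,d_2(l,k),\,|k-l|\big).
\end{equation}

\begin{defi}
Let $P_a,Q_a$ be $p_a\times p_a$ matrices over $\Lambda$ with nonzero determinants, and $R_a=Q_a^{-1}P_a$. Two forms on $\Lambda_1\times\Lambda_2$ are related by a \emph{bilateral Geronimus--Uvarov transformation} if
\begin{equation}\label{eq:GU}
\pr{fQ_1,gQ_2}_{\tilde u}=\pr{fP_1,gP_2}_u,\qquad f\in\Lambda_1,\ g\in\Lambda_2 .
\end{equation}
We denote by $q_a$ the number of zeros of $\det Q_a$ in $\C^*$. By the Smith form, $q_a=\dim\Lambda_a/\Lambda_aQ_a$.
\end{defi}

Two solutions $\tilde u$ of \eqref{eq:GU} differ by masses. The transformations of \cite{AMT} are the scalar ones in which three of the four factors equal $1$.

\subsection{Connection spaces}

To bring \eqref{eq:GU} under Definition~\ref{def:transf}, take
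\[
\V_a=(\Lambda_a\oplus\Lambda_a)/\{(fP_a,-fQ_a):f\in\Lambda_a\},
\]
or any larger vector space. Identify $f\in\Lambda_a$ with the class of $(f,0)$, and let $T_ag$ be the class of $(0,g)$.

\begin{pro}\label{pro:space}
Both maps are injective. We have $T_ag\in\Lambda_a$ if and only if $g\in\Lambda_aQ_a$, and then $T_ag=gR_a$. A pair $u,\tilde u$ satisfies \eqref{eq:GU} if and only if $u$ has an extension to $\V_1\times\V_2$ with $\pr{f,g}_{\tilde u}=\pr{T_1f,T_2g}_u$.
\end{pro}

\begin{proof}
Multiplication by $P_a$ and by $Q_a$ is injective, which gives the first claim. The second claim and the ``if'' part of the third restate the relations $T_a(fQ_a)=fP_a$ that define $\V_a$. For the converse, extend a basis of $\Lambda_a\cap T_a\Lambda_a=\Lambda_aP_a$ to a basis of $\Lambda_a$ and to one of $T_a\Lambda_a$. Their union is linearly independent; complete it to a basis of $\V_a$. A pair of basis vectors receives a value from both $u$ and $\tilde u$ only if it lies in $\Lambda_1P_1\times\Lambda_2P_2$, and there the two values agree by \eqref{eq:GU}. Pairs that receive no value may be given any.
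\end{proof}

The masses are thus part of the extended form. If $P_a,Q_a$ are coprime scalars, then $(f,g)\mapsto f+gR_a$ identifies the quotient with $Q_a^{-1}\Lambda$. In that case we take $\V_a=\C(z)$ and $T_af=R_af$.

For $c\in\{0,\infty\}$ let $\mathcal O_c$ be the module of rows of formal power series in $z$, respectively $z^{-1}$. The polar degree of a square rational matrix $F$ at $c$ is
\[
\delta_c(F)=\dim(\mathcal O_cF+\mathcal O_c)/\mathcal O_c .
\]
It is the sum of the pole orders in the local Smith--McMillan form. The sum of the polar degrees over all points of the Riemann sphere is the McMillan degree \cite{kailath}. Let $Z^+_{a,k}$ and $Z^-_{a,k}$ be the diagonal matrices that list the highest and the lowest monomial allowed in each component of $\Lambda_a^{[k]}$.

\begin{pro}\label{pro:defect}
For a bilateral Geronimus--Uvarov transformation there is an $l_0$ such that, for all $l,k\geq l_0$,
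\begin{equation}\label{eq:defect}
d_a(l,k)=q_a+\delta_\infty\big(Z^+_{a,l}R_a(Z^+_{a,k})^{-1}\big)+\delta_0\big(Z^-_{a,l}R_a(Z^-_{a,k})^{-1}\big).
\end{equation}
\end{pro}
\begin{proof}
See the Appendix.
\end{proof}

\subsection{Christoffel formulas}

\begin{defi}
Fix a transformation and $l,k\geq0$. A \emph{frame} consists of the following choices, made independently of $u$:
\begin{enumerate}
\item finite-dimensional subspaces $X_a\supseteq E_a+\Lambda_a^{[k]}$ of $\V_a$;
\item a basis $(x_i)$ of $X_1$ modulo $\Lambda_1^{[k]}$, and a basis $(y_j)$ of $X_2$ modulo $\Lambda_2^{[k]}$;
\item $\dim X_1-l$ linear functionals $\lambda_j$ whose common kernel in $X_1$ is $E_1$, and $\dim X_2-l$ linear functionals $\mu_i$ whose common kernel in $X_2$ is $E_2$.
\end{enumerate}
With $x=T_1\chi_{1,l}$ and $y=T_2\chi_{2,l}$, define the block matrices
\begin{gather*}
M=\begin{bmatrix}\pr{x_i^\circ,y_j^\circ}_u&\lambda_j(x_i^\circ)\\[3pt] \overline{\mu_i(y_j^\circ)}&-\lambda_j(K_{1,\mu_i})\end{bmatrix},\qquad
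\psi_1=\begin{bmatrix}x_i^\circ\\-K_{1,\mu_i}\end{bmatrix},\qquad
\psi_2=\begin{bmatrix}y_j^\circ\\-K_{2,\lambda_j}\end{bmatrix},\\
\mathbf r=\begin{bmatrix}\pr{x^\circ,y_j^\circ}_u&-\lambda_j(\Pi_1x)\end{bmatrix},\qquad
\mathbf c=\begin{bmatrix}\pr{x_i^\circ,y^\circ}_u\\[3pt]-\overline{\mu_i(\Pi_2y)}\end{bmatrix}.
\end{gather*}
In each block of $M$, the index $i$ labels rows and $j$ labels columns.
\end{defi}

The matrix $M$ is square, of size $\dim X_1+\dim X_2-k-l$. For $X_a=E_a+\Lambda_a^{[k]}$ this size is $\rho(l,k)$.

\begin{teo}[Christoffel formulas]\label{teo:formulas}
Let $u$ be quasidefinite. For every frame there is a constant $\gamma\neq0$, independent of $u$, with $\tilde D_l=\gamma D_k\det M$. If $\det M\neq0$, then
\begin{equation}\label{eq:formulas}
T_1\tilde\phi_{1,l}=\Theta_*\begin{bmatrix}M&\psi_1\\ \mathbf r&x^\circ\end{bmatrix},\qquad
\tilde H_l=\Theta_*\begin{bmatrix}M&\mathbf c\\ \mathbf r&\pr{x^\circ,y^\circ}_u\end{bmatrix},\qquad
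T_2\tilde\phi_{2,l}=\Theta_*\begin{bmatrix}M^\dagger&\psi_2\\ \mathbf c^\dagger&y^\circ\end{bmatrix}.
\end{equation}
\end{teo}
\begin{proof}
See the Appendix.
\end{proof}

In the scalar case a frame can be read off from the zeros and poles. Let $n_a$ and $m_a$ be the pole orders of $R_a$ at $\infty$ and at $0$, a zero counting negatively, and put
\[
J_a=\{j\in\mathbb Z:-\lfloor l/2\rfloor-m_a\leq j<\lceil l/2\rceil+n_a\}.
\]
Every element of $Q_a^{-1}\Lambda$ is uniquely the sum of a Laurent polynomial, its \emph{Laurent part}, and a combination of the $q_a$ \emph{partial fractions} $(z-\zeta)^{-i}$. Here $\zeta\in\C^*$ is a zero of $Q_a$ and $i$ runs from $1$ to its multiplicity. As in \cite{AMT}, the spectral jet $\mathcal J^{P}_f$ lists the Taylor coefficients of $f$ at each zero of $P$ in $\C^*$, of orders below the multiplicity.

\begin{pro}\label{pro:frame}
Let $P_a,Q_a$ be coprime scalars with $\lceil l/2\rceil+n_a\geq0$ and $\lfloor l/2\rfloor+m_a\geq0$. Take as the $x_i$ the partial fractions of $Q_1$ and the monomials $z^j$, $j\in J_1\setminus I_k$. Take as the $\lambda_j$ the entries of $\mathcal J^{P_1}$ and the coefficients of the Laurent part with exponent in $I_k\setminus J_1$. With the analogous $y_j$ and $\mu_i$, these choices give a frame, and $M$ has size
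\[
q_1+q_2+|J_1\setminus I_k|+|J_2\setminus I_k|+k-l .
\]
\end{pro}

\begin{proof}
A function $f\in Q_1^{-1}\Lambda$ lies in $R_1\Lambda$ exactly when $\mathcal J^{P_1}_f=0$. Partial fractions are $O(z^{-1})$ at $\infty$ and $O(1)$ at $0$. By the two inequalities, such an $f$ therefore lies in $E_1$ exactly when its Laurent part has exponents in $J_1$. So $X_1=\Lambda_1^{[k]}+\spn(x_i)$ contains $E_1$, and the $\lambda_j$ cut $E_1$ out of it. Since $P_1$ has $q_1+n_1+m_1$ zeros in $\C^*$, their number is $q_1+|J_1|-l+|I_k\setminus J_1|=\dim X_1-l$. The second argument is treated in the same way.
\end{proof}

For example, multiply the first argument by $L=L_nz^n+\dots+L_{-m}z^{-m}$, with $n,m\geq0$ and $L_nL_{-m}\neq0$, and take $k=l$. Then $M$ has the $n+m$ rows $\mathcal J^L_{(z^j)^\circ}$, $j\in J_1\setminus I_l$. If $n=m$, we may use $\phi_{1,l},\dots,\phi_{1,l+2n-1}$ in place of the $(z^j)^\circ$, which span the same space. This gives the determinant in \cite[Theorem 1]{AMT}.

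\section{Minimal order of the Christoffel formulas}

We now regard $u$ as a variable. All the quantities below are rational functions of finitely many of the numbers $\pr{x,y}_u$, and equalities between them are identities of rational functions. Let $\F=\C(H_0,H_1,\dots)$.

\begin{defi}\label{def:order}
For $s\geq0$, let $\mathsf a_s$ stand for any of the quantities $\lambda(\phi_{1,s})$, $\pr{\phi_{1,s},y}_u$. Let $\mathsf b_s$ stand for any of $\overline{\mu(\phi_{2,s})}$, $\pr{x,\phi_{2,s}}_u$. Here the vectors $x,y$ and the functionals $\lambda,\mu$ are arbitrary but independent of $u$. The space $\LL$ of \emph{admissible entries} is the $\F$-linear span of all the functions
\[
1,\qquad \pr{x,y}_u,\qquad \mathsf a_s,\qquad \mathsf b_s,\qquad \mathsf a_s\mathsf b_s\qquad(s\geq0).
\]
A \emph{target of degree} $l\geq1$ is $\tilde H_l$, or a nonconstant function of the form $\lambda(\tilde\phi_{1,l})$ or $\overline{\mu(\tilde\phi_{2,l})}$. The \emph{order} $\ord\omega$ of a target is the least $r$ such that
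\[
\omega=\mathcal N/\mathcal D,
\]
where $\mathcal N$ and $\mathcal D\neq0$ are polynomials over $\F$ in admissible entries and $\mathcal D$ has degree at most $r$.
\end{defi}

The space $\LL$ contains the moments and all jets of the polynomials, second kind functions, Christoffel--Darboux kernels and mixed kernels of every degree. It also contains the mass terms of \cite{AMT} and the entries of $M$. In the scalar case the value of $\tilde\phi_{1,l}$ at any point of $\C^*$ is a target. A quotient of determinants with admissible entries and an $r\times r$ denominator shows that $\ord\omega\leq r$. The definition is more generous than this, since $\mathcal D$ need not be a determinant and the degree of $\mathcal N$ is free.

\begin{rem}
A formula that holds on a Zariski dense set of forms is an identity. In the scalar case with $\V_a=\C(z)$, every form on finite-dimensional subspaces is given by a finitely supported complex measure on $(\C^*)^2$ that avoids the poles. Add $\varepsilon$ times arc length on a circle of the diagonal that avoids them too. Each $D_k$ becomes a nonzero polynomial in $\varepsilon$, so the sum is quasidefinite for all but countably many $\varepsilon$. Hence the lower bound below also applies to formulas claimed only for quasidefinite compactly supported bivariate measures, with no masses added.
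\end{rem}

\subsection{The minimal order and its value}

\begin{teo}[Minimal order]\label{teo:main}
For every transformation, every $l\geq1$ and every target $\omega$ of degree $l$,
\[
\ord\omega=\rho_l .
\]
The minimum is attained by the quasideterminants \eqref{eq:formulas}, with $k$ minimizing $\rho(l,k)$ and $X_a=E_a+\Lambda_a^{[k]}$.
\end{teo}
\begin{proof}
See the Appendix.
\end{proof}

So one well chosen reference degree is always enough, and nothing is gained by mixing kernels of different degrees. The proof uses only that $\Lambda_1$ and $\Lambda_2$ have ordered bases. It applies without change to unrestricted bivariate pairings of ordinary or multivariate polynomials.

\begin{teo}[Value of the minimal order]\label{teo:value}
For a bilateral Geronimus--Uvarov transformation and all sufficiently large $l$, the following hold.
\begin{enumerate}
\item The number $\rho_l$ is the minimum of $d_1+d_2+k-l$, with $d_a$ given by \eqref{eq:defect}, over $|k-l|\leq\rho(l,l)$. It is periodic in $l$, with period dividing $2\operatorname{lcm}(p_1,p_2)$.
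\item If $P_2=Q_2=I$ and $p_1$ divides $l$, then
\[
\rho_l=q_1+\delta_0(R_1)+\delta_\infty(R_1).
\]
This is the McMillan degree of $R_1$ when $P_1$ and $Q_1$ are left coprime over $\Lambda$.
\item In the scalar case, put $\mathcal I=[\min_an_a-\max_am_a,\ \max_an_a-\min_am_a]$. Then
\begin{equation}\label{eq:scalar}
\rho_l=q_1+q_2+\max(n_1,n_2)+\max(m_1,m_2)+\dist\big(\mathcal I,\{0,(-1)^l\}\big).
\end{equation}
For coprime factors the frame of Proposition~\ref{pro:frame} attains this value at a suitable $k$.
\end{enumerate}
\end{teo}

\begin{proof}
(1) Since $Z^\pm_{a,k+2p_a}=z^{\pm1}Z^\pm_{a,k}$, the right side of \eqref{eq:defect} does not change when $l$ and $k$ both increase by $2p_a$. Hence $\rho(l,l)$ is bounded. By \eqref{eq:easy}, every minimizer satisfies $|k-l|\leq\rho(l,l)$, and \eqref{eq:defect} holds in that range once $l$ is large.

(2) Here $d_2=(l-k)_+$, so $\rho(l,k)=d_1(l,k)+(k-l)_+$. When $k$ increases by one, $d_1$ drops by $0$ or $1$. Thus $k=l$ is a minimizer, and $Z^\pm_{1,l}$ are scalar matrices. If $Q_1U+P_1V=I$ over $\Lambda$, then $gQ_1^{-1}=gU+gR_1V$, so $\Lambda_1Q_1=\{g\in\Lambda_1:gR_1\in\Lambda_1\}$. Therefore $q_1=\dim(\Lambda_1R_1+\Lambda_1)/\Lambda_1$. By the Smith--McMillan form this is the sum of the polar degrees of $R_1$ in $\C^*$.

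(3) Put
\begin{equation}\label{eq:jj}
j=\lceil k/2\rceil-\lceil l/2\rceil,\qquad j'=\lfloor k/2\rfloor-\lfloor l/2\rfloor .
\end{equation}
Then $j+j'=k-l$. As $k$ runs over $\mathbb Z$, the pair $(j,j')$ runs over all integer pairs with $j-j'\in\{0,(-1)^l\}$. By \eqref{eq:defect},
\[
d_a=q_a+(n_a-j)_++(m_a-j')_+=q_a+|J_a\setminus I_k| .
\]
Let $\mathcal I_\infty$ be the interval with endpoints $n_1,n_2$, and $\mathcal I_0$ the one with endpoints $m_1,m_2$. Checking the three possible positions of $j$ gives
\[
j+(n_1-j)_++(n_2-j)_+=\max(n_1,n_2)+\dist(j,\mathcal I_\infty),
\]
and likewise for $j'$. For a fixed value of $j-j'$, the minimum of $\dist(j,\mathcal I_\infty)+\dist(j',\mathcal I_0)$ is the distance from that value to $\mathcal I_\infty-\mathcal I_0=\mathcal I$. It is attained with $k-l$ bounded independently of $l$, and \eqref{eq:scalar} follows.
\end{proof}

Here are three instances of \eqref{eq:scalar}, in each of which $0\in\mathcal I$.
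\begin{enumerate}
\item Multiplying or dividing one argument by $L_nz^n+\dots+L_{-m}z^{-m}$, with $n,m\geq0$ and $L_nL_{-m}\neq0$, has minimal order $n+m$. For $n=m$ this is the order in \cite{AMT}.
\item Multiplying one argument and dividing the other by prepared polynomials with $2n$ and $2n'$ zeros has minimal order $2n+2n'$, the order in \cite{AMT2}.
\item Multiplying the two arguments by these polynomials, or dividing both, has minimal order $2\max(n,n')$.
\end{enumerate}

\begin{coro}\label{cor:rational}
Let $\V_a$ be the space of meromorphic rows on a connected open subset of $\C^*$, and let $T_af=fF_a$ with $F_a$ meromorphic and $\det F_a\not\equiv0$. The minimal order is bounded in $l$ if and only if $F_1$ and $F_2$ are rational. If $F_a$ is not rational, then $\rho_l\geq\lfloor l/p_a\rfloor$. In the scalar case this means $\rho_l=l$, the size of the perturbed Gram determinant itself.
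\end{coro}

\begin{proof}
A rational $F_a$ can be written as $Q_a^{-1}P_a$. Then $T_a(fQ_a)=fP_a$, so the defects are at most those in \eqref{eq:defect}, and $\rho(l,l)$ is bounded.

Suppose that $F_a$ is not rational. The module $W=\{f\in\Lambda_a:fF_a\in\Lambda_a\}$ then has rank less than $p_a$, since $p_a$ independent rows of $W$ would express $F_a$ as a rational matrix. So its span over $\C(z)$ omits some unit row $e_b$, and $W\cap\Lambda e_b=0$. As $\dim(\Lambda_a^{[l]}\cap\Lambda e_b)\geq\lfloor l/p_a\rfloor$, we get $d_a(l,k)\geq\lfloor l/p_a\rfloor$ for every $k$. Now use \eqref{eq:easy}, Theorem~\ref{teo:main} and $\rho(l,0)=l$.
\end{proof}

\subsection{Reduction to univariate linear functionals on the unit circle}

We return to the scalar case. Let $u$ be a linear functional on $\C(z)$, and put
\[
\pr{f,g}_u=u(fg_*),\qquad g_*(z)=\overline{g(1/\bar z)}.
\]
These are the Toeplitz forms, and they include those given by measures on $\T$. Let $R=P/Q$, where $P,Q\in\Lambda$ are nonzero and coprime, with $\nu$ and $q$ zeros in $\C^*$. Let $n$ and $m$ be the pole orders of $R$ at $\infty$ and $0$, so that $\nu=q+n+m$. The perturbed functional is $\tilde u(f)=u(Rf)$. Since $\Lambda\cap R\Lambda=P\Lambda$, every solution of $Q\tilde u=Pu$ on $\Lambda$ arises from some extension of $u$. The diagonal masses of \cite{AMT} are therefore included.

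A formula now has to hold only for Toeplitz forms, so it may be shorter. We keep the entries used in \cite{AMT}: polynomials, second kind functions and kernels. More precisely, let $\LL_\T$ be defined like $\LL$, with $x$ and $y$ restricted to rational functions that are regular at $0$ and $\infty$. This allows all Cauchy kernels with poles in $\C^*$ and their derivatives. Define targets and $\ord_\T$ as in Definition~\ref{def:order}, for functions of the functional $u$, with $\mathcal D$ a polynomial in elements of $\LL_\T$.

\begin{teo}[Minimal order on the circle]\label{teo:circle}
For all sufficiently large $l$ and every target $\omega$ of degree $l$:
\begin{enumerate}
\item $\ord_\T\omega\leq q+\max(n,m)=\frac12(\nu+q+|n-m|)$, and \eqref{eq:formulas} gives a formula of this order;
\item if $\min(n,m)\geq-q$, then $\ord_\T\omega\geq\frac12(\nu+q)$.
\end{enumerate}
Consequently,
\[
\ord_\T\omega=\Big\lceil\frac{\nu+q}{2}\Big\rceil\qquad\text{whenever }|n-m|\leq1 .
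\]
This covers all coprime prepared $P$ and $Q$. In particular, the Christoffel and Geronimus transformations by a prepared Laurent polynomial have minimal order equal to half the number of its zeros.
\end{teo}
\begin{proof}
See the Appendix.
\end{proof}

Take for instance $Q=1$ and $P$ prepared, with simple zeros $\zeta_1,\dots,\zeta_{2n}$. The optimal matrix is
\[
M=-\big[K^{[l+n]}(\zeta_{n+i}^{-1},\zeta_j)\big]_{i,j=1}^n .
\]
The idea of dividing the zeros between the two arguments of a kernel comes from \cite{GM,BDS}. Part (2) shows that no further saving is possible.

\appendix
\section*{Proofs}

\begin{proof}[Proof of Proposition~\ref{pro:defect}]
Drop the index $a$ from $P,Q,R,Z^\pm,q$, and put $\Gamma_k^\infty=\mathcal O_\infty Z_k^+$ and $\Gamma_k^0=\mathcal O_0Z_k^-$. A Laurent row lies in $\Lambda_a^{[k]}$ exactly when it lies in both. Consider the map
\[
\Lambda_a^{[l]}\longrightarrow\frac{\Lambda_a}{\Lambda_aQ}\oplus\frac{\Gamma_l^\infty R+\Gamma_k^\infty}{\Gamma_k^\infty}\oplus\frac{\Gamma_l^0R+\Gamma_k^0}{\Gamma_k^0},\qquad g\longmapsto(g,gR,gR).
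\]
By Proposition~\ref{pro:space} its kernel is $\{g:T_ag\in\Lambda_a^{[k]}\}$, so its rank is $d_a(l,k)$. The dimensions of the three summands are the three terms of \eqref{eq:defect}. It remains to prove surjectivity.

Choose $C$ such that the rows $z^je_b$ with $|j|\leq C$ span $\Lambda_a/\Lambda_aQ$, and such that the entries of $R$ have pole order at most $C$ at $0$ and $\infty$. Let $l,k\geq p_a(4C+1)$. Then $\Lambda_a^{[l]}$ and $\Lambda_a^{[k]}$ contain every $z^je_b$ with $|j|\leq2C$, so
\[
z^C\mathcal O_\infty R\subseteq\Gamma_k^\infty,\qquad z^{-C}\mathcal O_0R\subseteq\Gamma_k^0 .
\]
The images of the basis rows with $|j|\leq C$ therefore span the first summand and have no other components. The images of those with $j>C$ have zero third component, and their second components span the second summand. The rows with $j<-C$ do the same for the third summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:formulas}]
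Put $c_a=\dim X_a-l$. On $(X_1\oplus\C^{c_2})\times(X_2\oplus\C^{c_1})$ consider the form
\[
\big((f,\theta),(g,\theta')\big)\longmapsto\pr{f,g}_u+\sum_i\theta_i\overline{\mu_i(g)}+\sum_j\lambda_j(f)\overline{\theta'_j}.
\]
First use the bases made of the $T_a\chi_{a,s}$ with $s<l$, vectors dual to the $\lambda_j$ or the $\mu_i$, and the unit vectors. The matrix of the form is
\[
\begin{bmatrix}\tilde G^{[l]}&*&0\\ *&*&I_{c_1}\\0&I_{c_2}&0\end{bmatrix},
\]
with determinant $\pm\tilde D_l$. Next use the bases made of the $\chi_{a,s}$ with $s<k$, the $x_i$ or the $y_j$, and the unit vectors. The leading block is now $G^{[k]}$ and its Schur complement is $M$, so the determinant is $D_k\det M$. The changes of basis do not involve $u$. This proves the first claim.

Let $\det M\neq0$ and write $\mathbf rM^{-1}=[\eta,\theta]$. The first quasideterminant in \eqref{eq:formulas} is
\[
h=x^\circ-\sum_i\eta_ix_i^\circ+\sum_i\theta_iK_{1,\mu_i}.
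\]
The vector $x-h=\Pi_1x+\sum\eta_ix_i^\circ-\sum\theta_iK_{1,\mu_i}$ lies in $X_1$. The second block column of $[\eta,\theta]M=\mathbf r$ says that every $\lambda_j$ annihilates it. Hence $h\in x+E_1$.

Moreover $\pr{h,g}_u=\sum_i\theta_i\overline{\mu_i(g)}$ for all $g\in X_2$. For $g\in\Lambda_2^{[k]}$ this follows from \eqref{eq:proj}. For $g=y_j^\circ$ it follows from \eqref{eq:proj} and the first block column of $[\eta,\theta]M=\mathbf r$. Thus $\pr{h,E_2}_u=0$, and $h=T_1\tilde\phi_{1,l}$.

The second formula follows from $\tilde H_l=\pr{h,y}_u$ and $\pr{\psi_1,y}_u=\mathbf c$. The third is the first one for the adjoint form $(g,f)\mapsto\overline{\pr{f,g}_u}$, whose matrix is $M^\dagger$.
\end{proof}

Both lower bounds start from a given representation $\omega=\mathcal N/\mathcal D$. It involves finitely many vectors $x,y$, and polynomials and norms of index less than some $N$. We may therefore let $u$ range over a finite-dimensional vector space $\U$, chosen as follows.
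\begin{itemize}
\item For Theorem~\ref{teo:main}, replace $\V_a$ by a finite-dimensional subspace that contains those vectors, $\Lambda_a^{[N]}$ and $T_a\Lambda_a^{[l+1]}$. Let $\U$ be the space of all forms on $\V_1\times\V_2$.
\item For Theorem~\ref{teo:circle}, let $\mathcal R_0$ be the span of the partial fractions of a nonzero multiple of $Q$, and put $\mathcal R=\C\oplus\mathcal R_0$. Let $\U$ be the dual of $\mathcal R_0\oplus\spn\{z^j:|j|<N\}$. We take that multiple and $N$ so large that this space contains every function on which $u$ is evaluated, including $z^jR$ for $|j|\leq l$, and that $\mathcal R$ contains the functions $x$, $y_*$, $xy_*$ occurring in $\mathcal D$. We also take $N>l$.
\end{itemize}
Let $\U^\circ\subset\U$ be the set where $D_1\cdots D_N\neq0$. Let $\Sigma$ be the set of nonzero elements of $\C[D_1,\dots,D_N]\subset\C[\U]$.

\begin{lem}\label{lem:div}
In both settings, $\mathcal D=\tilde D_l\,Y/\sigma$ for some nonzero $Y\in\C[\U]$ and some $\sigma\in\Sigma$.
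\end{lem}

\begin{proof}
We first show that $\tilde D_l$ and $\tilde D_{l+1}$ are irreducible. In the first setting the entries of $\tilde G^{[l+1]}$ are independent linear coordinates on $\U$, because $T_1$ and $T_2$ are injective, and the generic determinant is irreducible.

In the second setting the numbers $c_j=u(z^jR)$, $|j|\leq l$, are independent coordinates, and $\tilde D_s=\det[c_{i-j}]_{0\leq i,j<s}$. We use induction on $s$, the case $s=1$ being clear. For $s\geq2$ this determinant has degree one in $c_{s-1}$, with coefficient $\pm\det[c_{i-j-1}]_{0\leq i,j<s-1}$. That coefficient is irreducible by induction. It does not divide $\tilde D_s$, as the point $c_j=\delta_{j,0}$ shows. So $\tilde D_s$ is irreducible.

Now write $\omega=A/\tilde D_l$. Either $A=\tilde D_{l+1}$, or $A$ is homogeneous of degree $l$ by Cramer's rule. In neither case does $\tilde D_l$ divide $A$, in the second because $\omega$ is nonconstant. Write $\mathcal N=\mathcal N_0/\sigma_1$ and $\mathcal D=\mathcal D_0/\sigma_2$ with $\mathcal N_0,\mathcal D_0\in\C[\U]$ and $\sigma_1,\sigma_2\in\Sigma$. Then $A\mathcal D_0\sigma_1=\tilde D_l\mathcal N_0\sigma_2$. Hence $\mathcal D_0\sigma_1=\tilde D_lY$, and we take $\sigma=\sigma_1\sigma_2$.
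\end{proof}

\begin{lem}\label{lem:line}
In the first setting, let $u\in\U^\circ$ and let $\{0,\dots,N-1\}=S_1\sqcup S_2$. Let $B\in\U$ satisfy
\begin{equation}\label{eq:B}
\pr{\phi_{1,s},\V_2}_B=0\quad(s\in S_1),\qquad\pr{\V_1,\phi_{2,s}}_B=0\quad(s\in S_2).
\end{equation}
Then $u_t=u+tB$ lies in $\U^\circ$ for every $t\in\C$, and has the same norms $H_0,\dots,H_{N-1}$ as $u$. All the functions $\pr{x,y}_{u_t}$, $\mathsf a_s$, $\mathsf b_s$ and $\mathsf a_s\mathsf b_s$, with $s<N$, have degree at most one in $t$.
\end{lem}

\begin{proof}
Put
\[
\phi_{1,s}^t=\phi_{1,s}-t\sum_{i<s}\pr{\phi_{1,s},\phi_{2,i}}_BH_i^{-1}\phi_{1,i}.
\]
By \eqref{eq:B}, the sum is zero if $s\in S_1$, and in any case it involves only indices $i\in S_1$. Hence $\pr{\phi^t_{1,s},y}_B=\pr{\phi_{1,s},y}_B$ for all $y$, and
\[
\pr{\phi_{1,s}^t,y}_{u_t}=\pr{\phi_{1,s}^t,y}_u+t\pr{\phi_{1,s},y}_B .
\]
This vanishes for $y=\phi_{2,i}$ with $i<s$. For $y=\phi_{2,s}$ it equals $H_s$, because $\pr{\phi_{1,s},\phi_{2,s}}_B=0$ whichever set contains $s$. So the Gram matrix of $u_t$ in the monic bases $\phi^t_{1,s}$, $\phi_{2,s}$ is triangular with diagonal $H_s$. It follows that $u_t\in\U^\circ$, with norms $H_s$ and first family $\phi^t_{1,s}$.

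The two displays show that each $\mathsf a_s$ has degree at most one in $t$, and is constant for $s\in S_1$. By the same argument for the adjoint forms, each $\mathsf b_s$ has degree at most one in $t$, and is constant for $s\in S_2$. In $\mathsf a_s\mathsf b_s$ one factor is therefore constant.
\end{proof}

\begin{lem}\label{lem:example}
There are $u_0$, $S_1$, $S_2$ and $B_0$ as in Lemma~\ref{lem:line} such that $\tilde D_l(u_0+tB_0)$ has degree at least $\rho_l$ in $t$.
\end{lem}

\begin{proof}
Choose a basis $v_{a,0},v_{a,1},\dots$ of $\V_a$ such that $v_{a,s}\in\chi_{a,s}+\Lambda_a^{[s]}$ for $s<N$, and $E_a=\spn\{v_{a,s}:s\in A_a\}$ for a set $A_a$ of $l$ indices. To do so, extend $(\Lambda_a^{[k]})_{k\leq N}$ to a complete flag, and pick the new vector in $E_a$ whenever the intersection with $E_a$ grows.

Call an index $s<N$ \emph{full} if it lies in both $A_1$ and $A_2$, and \emph{empty} if it lies in neither. For $k\leq N$ we have $d_a(l,k)=l-|A_a\cap[0,k)|$, and so
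\begin{equation}\label{eq:count}
\rho(l,k)=l+\#\{\text{empty }s<k\}-\#\{\text{full }s<k\}.
\end{equation}
Go through the indices in increasing order. Pair each full index with an earlier empty index that is still unpaired, whenever there is one. Let $F$ be the number of full indices, and $w$ the number left unpaired. We claim that
\begin{equation}\label{eq:w}
l-w\geq\rho_l .
\end{equation}
If $w=0$, this follows from $\rho(l,0)=l$. Otherwise let $s$ be the last unpaired full index. All empty indices below $s$ are paired with full indices below $s$. Hence \eqref{eq:count} gives $\rho(l,s+1)=l-w$, which proves \eqref{eq:w}.

Let $A_a'$ be $A_a$ without the full indices. Both sets have $l-F$ elements; fix a bijection $\pi:A_1'\to A_2'$. We define $u_0$ and $B_0$ by their matrices in the bases $v_{a,s}$, all entries not listed being zero.
\begin{itemize}
\item The form $u_0$ has entry $1$ at $(s,s)$ for $s<N$, and at $(s,s')$ for each pair with $s$ empty and $s'$ full.
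\item The form $B_0$ has entry $1$ at $(s',s)$ and $(s',s')$ for each such pair, and at $(s,\pi(s))$ for $s\in A_1'$.
\end{itemize}
The leading $N\times N$ block of $u_0$ is upper unitriangular, so $u_0\in\U^\circ$ and $\phi_{1,s}=v_{1,s}$. Also $\phi_{2,s'}=v_{2,s'}-v_{2,s}$ for each pair $s<s'$, and $\phi_{2,s}=v_{2,s}$ for every index $s<N$ that is not a paired full index.

Let $S_2$ consist of the paired full indices and the elements of $A_1'$ below $N$, and let $S_1$ be its complement. The rows of $B_0$ indexed by $S_1$ vanish. For each pair $s<s'$, the columns $s$ and $s'$ of $B_0$ coincide. An index $s\in A_1'$ below $N$ is not empty and does not lie in $A_2$, so column $s$ of $B_0$ vanishes. This verifies \eqref{eq:B}.

Finally, $\tilde D_l$ is a nonzero constant times the minor with rows $A_1$ and columns $A_2$. For $u_0+tB_0$ this submatrix has one nonzero entry in each row and each column. Its determinant is $\pm t^{l-F}(1+t)^{F-w}$, of degree $l-w$.
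\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Take the frame named in the statement. Then $M$ has size $\rho_l$ and admissible entries, and the middle formula in \eqref{eq:formulas} gives $\ord\tilde H_l\leq\rho_l$. For $\omega=\lambda(\tilde\phi_{1,l})$, apply an extension of $\lambda\circ T_1^{-1}$ to the last column of the first formula. For the second family do the same with the third formula and conjugate. So $\ord\omega\leq\rho_l$ in all cases.

Conversely, let $\omega=\mathcal N/\mathcal D$ with $\mathcal D$ of degree at most $r$. Take $u_0,S_1,S_2,B_0$ from Lemma~\ref{lem:example}, and let $d\geq\rho_l$ be the degree found there. For $u\in\U^\circ$, with its own polynomials and norms, put
\[
\varpi_1x=x-\sum_{s\in S_1}\pr{x,\phi_{2,s}}_uH_s^{-1}\phi_{1,s},\qquad
\varpi_2y=y-\sum_{s\in S_2}\overline{\pr{\phi_{1,s},y}_uH_s^{-1}}\,\phi_{2,s},
\]
and $\pr{x,y}_{B_u}=\pr{\varpi_1x,\varpi_2y}_{B_0}$. Since $\varpi_a\phi_{a,s}=0$ for $s\in S_a$, the form $B_u$ satisfies \eqref{eq:B}. It is a regular function of $u\in\U^\circ$, and $B_{u_0}=B_0$. So the coefficient of $t^d$ in $\tilde D_l(u+tB_u)$ is a regular function on $\U^\circ$ that is not identically zero.

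Choose $u\in\U^\circ$ at which none of the following vanishes: this coefficient, the polynomials $Y$ and $\sigma$ of Lemma~\ref{lem:div}, and the denominators of the finitely many elements of $\F$ used to write $\mathcal D$. Put $u_t=u+tB_u$. By Lemma~\ref{lem:line}, those elements of $\F$ and $\sigma$ are constant along this line, and $\mathcal D(u_t)$ is a polynomial in $t$ of degree at most $r$. On the other hand,
\[
\mathcal D(u_t)=\tilde D_l(u_t)\,Y(u_t)/\sigma(u).
\]
Here $Y(u_t)$ is a nonzero polynomial in $t$, and $\tilde D_l(u_t)$ has degree at least $d$. Hence $r\geq d\geq\rho_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:circle}]
\emph{Upper bound.} Put $k=l+\max(n,m)$ and take $j,j'$ from \eqref{eq:jj}, so that $j+j'=\max(n,m)$. The integer
\[
h=\lfloor(n+m)/2\rfloor=\lfloor(\nu-q)/2\rfloor
\]
lies between $n$ and $m$, and also in $[-q,\nu]$. Choose divisors $P_1$ of $P$ and $Q_1$ of $Q$ such that the number of zeros of $P_1$ in $\C^*$ minus that of $Q_1$ is $h$. Then $R_1=z^eP_1/Q_1$ has $n_1+m_1=h$ for every $e\in\mathbb Z$. Choose $e$ so that $n_1=j$ if $n\geq m$, and so that $m_1=j'$ if $n<m$. Put $R_2=(R/R_1)_*$. Then
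\[
\pr{f,g}_{\tilde u}=\pr{R_1f,R_2g}_u,\qquad q_1+q_2=q,\qquad n_2=m-m_1,\qquad m_2=n-n_1 .
\]
Explicitly,
\[
(n_1,m_1,n_2,m_2)=\begin{cases}(j,\ j'-(n-h),\ j-(h-m),\ j'),&n\geq m,\\ (j-(m-h),\ j',\ j,\ j'-(h-n)),&n<m.\end{cases}
\]
In both cases $n_a\leq j$ and $m_a\leq j'$, that is, $J_a\subseteq I_k$. For large $l$, Proposition~\ref{pro:frame} gives a frame in which all the $x_i$ and $y_j$ are partial fractions. Its matrix $M$ has entries in $\LL_\T$ and size $q+k-l=q+\max(n,m)$. This proves (1).

\emph{A curve of functionals.} Let $\omega=\mathcal N/\mathcal D$, with $\mathcal D$ of degree at most $r$ in elements of $\LL_\T$. We use the Szeg\H{o} recurrence in Baxter's non-Hermitian form \cite{baxter}. For $u\in\U^\circ$ put $\Phi_0=\Psi_0=1$ and, for $s+1<N$,
\begin{align*}
\Phi_{s+1}&=z\Phi_s+\alpha_{s+1}\Psi_s, & \alpha_{s+1}&=-u(z\Phi_s)/H_s,\\
\Psi_{s+1}&=\Psi_s+\beta_{s+1}z\Phi_s, & \beta_{s+1}&=-u(z^{-s-1}\Psi_s)/H_s .
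\end{align*}
Induction shows that $\Phi_s$ is monic of degree $s$, that $\deg\Psi_s\leq s$ and $\Psi_s(0)=1$, and that
\begin{equation}\label{eq:szego}
u(z^{-i}\Phi_s)=H_s\delta_{i,s},\quad u(z^{-i}\Psi_s)=H_s\delta_{i,0}\quad(0\leq i\leq s),\qquad H_{s+1}=(1-\alpha_{s+1}\beta_{s+1})H_s .
\end{equation}
Consequently,
\begin{equation}\label{eq:cmv}
\phi_{1,2i}=z^{-i}\Phi_{2i},\quad(\phi_{2,2i})_*=z^{-i}\Psi_{2i},\quad
\phi_{1,2i+1}=z^{-i-1}\Psi_{2i+1},\quad(\phi_{2,2i+1})_*=z^{-i}\Phi_{2i+1}.
\end{equation}
The equations for $\alpha_{s+1}$ and $\beta_{s+1}$ can be solved for $u(z^{s+1})$ and $u(z^{-s-1})$. Hence $u|_{\mathcal R}$ and the numbers $\alpha_s,\beta_s$, $1\leq s<N$, are coordinates on $\U^\circ$. They are subject only to $u(1)\neq0$ and $\alpha_s\beta_s\neq1$, and $u$ depends polynomially on them.

For $t\in\C^*$, let $u_t$ have the coordinates $u|_{\mathcal R}$, $t\alpha_s$, $t^{-1}\beta_s$. Then $u_t$ is a Laurent polynomial in $t$, $u_1=u$, and the norms do not depend on $t$.

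We claim that, along this curve, the coefficients of $\Phi_s$ and the numbers $u_t(z^{-i}f\Phi_s)$, for $f\in\mathcal R$ and $0\leq i\leq s$, lie in $\spn\{1,t\}$. We also claim that the same quantities for $\Psi_s$ lie in $\spn\{1,t^{-1}\}$. For the coefficients this follows at once from the recurrence. For the other numbers we use induction on $s$; at $s=0$ they are constant. Since $z^{-i}f\in\mathcal R_0+\spn\{1,\dots,z^{-i}\}$, the relations \eqref{eq:szego} reduce each step to $i=0$ and $f\in\mathcal R_0$. Then $zf\in\mathcal R$, and the step follows from
\[
u_t(f\Phi_{s+1})=u_t(zf\Phi_s)+t\alpha_{s+1}u_t(f\Psi_s),\qquad
u_t(f\Psi_{s+1})=u_t(f\Psi_s)+t^{-1}\beta_{s+1}u_t(zf\Phi_s).
\]
By \eqref{eq:cmv}, one of $\mathsf a_s,\mathsf b_s$ lies in $\spn\{1,t\}$ and the other in $\spn\{1,t^{-1}\}$, while $\pr{x,y}_{u_t}$ is constant. So every generator of $\LL_\T$ that occurs in $\mathcal D$ lies in $\spn\{t^{-1},1,t\}$. Define the \emph{width} of a nonzero Laurent polynomial in $t$ as its highest exponent minus its lowest. For generic $u$, the width of $\mathcal D(u_t)$ is at most $2r$.

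\emph{The width of $\tilde D_l(u_t)$.} Assume $\min(n,m)\geq-q$ and $l>2q+\max(n,m)$. Put $d=q+n\geq0$ and $b=l-q$, so that $b>d$. We show that the coefficient of $t^d$ in
\[
\tilde D_l(u_t)=\det[u_t(z^{i-j}R)]_{0\leq i,j<l}
\]
is nonzero for some $u$. Take $u(1)=1$ and $\alpha_b=-1$, and let all other $\alpha_s$ and all $\beta_s$ vanish. Along the curve, $\Psi_s=1$, $\Phi_s=z^s$ for $s<b$, and $\Phi_s=z^s-tz^{s-b}$ for $s\geq b$. By \eqref{eq:szego}, the only nonzero moments $u_t(z^j)$ with $j<2b$ are $u_t(1)=1$ and $u_t(z^b)=t$.

Write $[f]_j$ for the coefficient of $z^j$ in the expansion of $f$ at $\infty$. The functions $z^{i-j}R$ have pole order at most $l-1+n=b+d-1<2b$ there. Therefore
\[
u_t(z^{i-j}R)=[R]_{j-i}+t\,[R]_{b+j-i}+\varepsilon\,\xi(z^{i-j}R),
\]
where the functional $\varepsilon\xi$ vanishes on Laurent polynomials and records the free values of $u$ on $\mathcal R_0$. Recall that $[R]_n\neq0$ and that $[R]_j=0$ for $j>n$.

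The term in $t$ vanishes unless $i-j\geq l-d$. So it occupies the last $d$ rows and first $d$ columns, where it is triangular with diagonal $[R]_n$. The coefficient of $t^d$ is thus $\pm[R]_n^d$ times the minor, at $t=0$, with rows $0\leq i<l-d$ and columns $d\leq j<l$.

In that minor, $[R]_{j-i}$ vanishes unless $i-(j-d)\geq q$. So it is zero in the first $q$ rows and in the last $q$ columns, and the remaining block is triangular with diagonal $[R]_n$. The coefficient of $\varepsilon^q$ in the minor is thus
\[
\pm[R]_n^{\,l-d-q}\det\big[\xi(z^{i-j}R)\big]_{0\leq i<q,\ l-q\leq j<l}.
\]
Since $P$ and $Q$ are coprime, $g\mapsto\xi(gR)$ can be any functional on $\Lambda/Q\Lambda$. Any $q$ consecutive monomials form a basis of this quotient. We can therefore prescribe the first row of the last Toeplitz matrix to be $[1,0,\dots,0]$, which makes its determinant $1$. Hence the coefficient of $t^{q+n}$ in $\tilde D_l(u_t)$ does not vanish identically in $u$.

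The substitution $z\mapsto1/z$ preserves regularity at both $0$ and $\infty$ and transposes the Toeplitz matrix. It exchanges $\alpha_s$ with $\beta_s$, $t$ with $t^{-1}$, and $n$ with $m$. So the coefficient of $t^{-q-m}$ does not vanish identically either. For generic $u$, the width of $\tilde D_l(u_t)$ is then at least $2q+n+m=\nu+q$.

\emph{Conclusion.} By Lemma~\ref{lem:div}, $\mathcal D(u_t)=\tilde D_l(u_t)Y(u_t)/\sigma(u)$, and for generic $u$ the factor $Y(u_t)$ is a nonzero Laurent polynomial in $t$. Widths add under multiplication, so $2r\geq\nu+q$. This proves (2).

If $|n-m|\leq1$, then $2(q+\min(n,m))=\nu+q-|n-m|\geq-1$, so the hypothesis of (2) holds. The integer bound in (1) then equals $\lceil(\nu+q)/2\rceil$, and the two bounds meet.
\end{proof}

\end{document}
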